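\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm,thmtools,thm-restate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\x}{{\bf x}}
\newcommand{\y}{{\bf y}}

\begin{document}

\title{Minimum algebraic connectivity from a single cut:\\ a short proof of the Aldous--Fill conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aldous and Fill (2002) conjectured that the random walk on a connected regular graph of order $n$ has relaxation time at most $(1+o(1))\frac{3n^2}{2\pi^2}$. Abdi and Ghorbani derived this from a structural conjecture, and found the asymptotically least algebraic connectivity of $d$-regular graphs, and of graphs with minimum degree $d$, whose diameter is $\frac{3n}{d+1}+O(1)$. In 2026, Zhu and, independently, Abdi and Ghorbani removed both hypotheses. We give a short, self-contained proof of these results in their unconditional form. It examines just one edge cut, chosen by a maximum principle, and it treats bounded and growing degrees together.

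\vspace{4mm}
\noindent{\bf AMS Mathematics Subject Classification\,(2020):} 05C50, 05C81, 05C35
\end{abstract}

\section{Introduction}

Throughout, graphs are finite, simple and connected. The {\em algebraic connectivity} $\mu=\mu(G)$ is the second smallest eigenvalue of the Laplacian matrix $L(G)$, and $\delta$ denotes the minimum degree. The {\em relaxation time} $\tau$ of the random walk on $G$ is the reciprocal of the gap between the two largest eigenvalues of its transition matrix. For a $d$-regular graph, $\tau=d/\mu$. The following problem thus asks for a lower bound on $\mu$ that is uniform in the degree.

\begin{conjecture}[{Aldous and Fill \cite[p.~217]{AF}}]\label{conj:AF}\rm
Every regular graph of order $n$ satisfies $\tau\le(1+o(1))\frac{3n^2}{2\pi^2}$, and the constant is best possible.
\end{conjecture}

\subsection{Graphs with minimum algebraic connectivity}

The first results came from descriptions of the extremal graphs. Guiduli \cite{Guiduli} and Brand, Guiduli and Imrich \cite{BGI} determined the cubic graphs with least $\mu$, and Abdi, Ghorbani and Imrich \cite{AGI} deduced the cubic case of Conjecture~\ref{conj:AF}. The quartic case was settled in \cite{AGquartic}. Abdi and Ghorbani \cite[Theorem~1.6]{AG} then showed that Conjecture~\ref{conj:AF} follows from a conjectured description of the minimizers in every degree, modelled on one of Guiduli and Mohar. Unconditional proofs were recently given by Zhu \cite{Zhu} and by Abdi and Ghorbani \cite{AG1}, and odd orders are treated in \cite{Zhu,AG2}. We give a new proof of the resulting theorem. Since it assumes nothing about the minimizers, it contains \cite[Theorem~1.6]{AG}.

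\begin{restatable}{theorem}{firsttheorem}\label{thm:AF}
The largest relaxation time of a regular graph of order $n$ is $(1+o(1))\frac{3n^2}{2\pi^2}$ for even $n$ and $(1+o(1))\frac{n^2}{\pi^2}$ for odd $n$. These values are asymptotically attained by $d$-regular graphs of diameter $\frac{3n}{d+1}+O(1)$, with $d=3$ and $d=4$, respectively.
\end{restatable}

The next theorem concerns a fixed degree. With the restriction on the diameter it is \cite[Theorem~1.8]{AG}, whose closing assertion on relaxation times is covered by Theorem~\ref{thm:AF}. Without the restriction it was proved in \cite{Zhu} and in \cite{AG1,AG2}.

\begin{restatable}{theorem}{secondtheorem}\label{thm:fixed}
Fix $d\ge3$. The least algebraic connectivity at order $n$ is
\begin{itemize}
\item[\rm(i)] $(1+o(1))\frac{(d-1)\pi^2}{n^2}$ for graphs with $\delta=d$;
\item[\rm(ii)] $(1+o(1))\frac{(d-1)\pi^2}{n^2}$ for $d$-regular graphs, if $d$ is odd (and $n$ is even);
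\item[\rm(iii)] $(1+o(1))\frac{2(d-2)\pi^2}{n^2}$ for $d$-regular graphs, if $d$ is even.
\end{itemize}
The same holds if only graphs of diameter $\frac{3n}{d+1}+O(1)$ are admitted.
\end{restatable}

\subsection{One cut in place of all cuts}

The proof in \cite{AG} classifies the graphs of nearly maximum diameter, analyses the eigenvectors of chains of cliques, and controls the effect of bounded perturbations. The proofs in \cite{Zhu,AG1,AG2} sort the vertices by an eigenvector for $\mu$ and count the edges crossing pairs of the resulting $n-1$ cuts. They group the cuts into intervals, prove an inequality on each interval, and assemble these into a comparison with a path. Degrees proportional to $n$ require a separate argument. That approach also gives structure theorems and finer error terms, which we do not reprove.

We instead take a vertex set $S$ that maximizes the sum of the eigenvector over $S$, divided by a sine function of $|S|$. Maximality forces the values inside $S$ away from those outside. If many edges leave $S$, this bounds $\mu$ at once. If few do, each side contains a whole closed neighbourhood, and we compare the averages over these two neighbourhoods.

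Comparing an eigenfunction with a model at an extremum of their ratio is an old idea, going back to Barta \cite{Barta}. Related comparisons for partial sums or integrals of eigenfunctions appear in Chen's variational formulas for birth--death chains \cite{Chen} and in Chiti's theorem \cite{Chiti}. The cut identity \eqref{eq:flux} is standard (see the proof of \cite[Lemma~2.3]{AG}), and cuts with at most $d-2$ edges are singled out in \cite{Zhu,AG1} as well. The chains and the test vector of Section~\ref{sec:chains} come from \cite{AG}. Our contribution is the argument of Section~\ref{sec:lower}. No result of the papers just cited is used in the proofs.

Section~\ref{sec:lower} gives the lower bound on $\mu$, Section~\ref{sec:chains} gives the matching examples, and Section~\ref{sec:proofs} deduces Theorems~\ref{thm:AF} and~\ref{thm:fixed}.

\section{A lower bound on the algebraic connectivity}\label{sec:lower}

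In this section $G$ has vertex set $V$, order $n$ and $\delta\ge d\ge3$. Every $o(1)$ tends to zero as $n\to\infty$, uniformly in $d$ and $G$. Let $\x$ be an eigenvector for $\mu$, and write $x(U)=\sum_{v\in U}x_v$. Then $x(V)=0$, and at each vertex $v$ we have the {\em eigen-equation}
\begin{equation}\label{eq:eigen}
\mu x_v=\sum_{w\sim v}(x_v-x_w).
\end{equation}

\subsection{The cut}

Put
$$\theta=\frac{\pi}{n+2\sqrt n},\qquad f(s)=\sin\big(\theta(s+\sqrt n)\big)\quad(0\le s\le n).$$
The shift by $\sqrt n$ ensures that $f(s)\ge\sin(\theta\sqrt n)\ge\frac2\pi\theta\sqrt n$. Choose $S\subseteq V$ maximizing $x(S)/f(|S|)$. The maximum is positive, so after scaling $\x$ we have
\begin{equation}\label{eq:max}
x(U)\le f(|U|)\quad\hbox{for all $U\subseteq V$, with equality for $U=S$.}
\end{equation}
Both $S$ and $T=V\setminus S$ are nonempty, because $x(\emptyset)=x(V)=0$. Let $\sigma$ and $\gamma$ be the sine and cosine of $\theta(|S|+\sqrt n)$. Thus
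$$x(S)=\sigma\qquad\hbox{and}\qquad\theta/\sigma=o(1).$$
Applying \eqref{eq:max} to $S\setminus X$ and to $S\cup Y$, and expanding the sine, we get
\begin{equation}\label{eq:sides}
\begin{aligned}
x(X)&\ge\gamma\sin t\theta+\sigma(1-\cos t\theta)&&\hbox{for $X\subseteq S$, $|X|=t$,}\\
x(Y)&\le\gamma\sin t\theta-\sigma(1-\cos t\theta)&&\hbox{for $Y\subseteq T$, $|Y|=t$.}
\end{aligned}
\end{equation}
Subtracting gives the main inequality:
\begin{equation}\label{eq:gap}
x(X)-x(Y)\ge4\sigma\sin^2(t\theta/2).
\end{equation}
The case $t=1$ of \eqref{eq:sides} and \eqref{eq:gap} shows that
\begin{equation}\label{eq:signs}
x_u>x_v,\qquad x_u\ge-\theta,\qquad x_v\le\theta\qquad(u\in S,\ v\in T).
\end{equation}

An edge $uv$ with $u\in S$ and $v\in T$ is a {\em cut edge}, and its {\em length} is the positive number $x_u-x_v$. Let $c\ge1$ be the number of cut edges. Summing \eqref{eq:eigen} over $S$ yields
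\begin{equation}\label{eq:flux}
\hbox{total length of the cut edges}=\mu\sigma.
\end{equation}

\subsection{Large and small cuts}

Part (ii) of each of the next two lemmas serves only to improve the constant for even regular degree. Conjecture~\ref{conj:AF} needs just the parts (i).

\begin{lemma}\label{lem:large}
{\rm(i)} We have $\mu\ge(1-o(1))c\theta^2$.

{\rm(ii)} If $c\ge4$, then $\mu\ge(2-o(1))c\theta^2$.
\end{lemma}

\begin{proof}
(i) By \eqref{eq:gap} with $t=1$, each cut edge has length at least $(1-o(1))\sigma\theta^2$. Now use \eqref{eq:flux}.

(ii) By \eqref{eq:flux} and averaging, it suffices to show that any four cut edges have total length at least $(8-o(1))\sigma\theta^2$. Give the vertex $v$ the weight $\pm(x_v-\gamma\theta)/(\sigma\theta^2)$, with the plus sign on $S$ and the minus sign on $T$. The length of a cut edge is then $\sigma\theta^2$ times the sum of the weights of its ends. By \eqref{eq:sides}, any $t\le4$ distinct vertices on one side have total weight at least $t^2/2-O(\theta/\sigma)=t^2/2-o(1)$. We omit the $o(1)$ in the following count.

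Let the four edges have $p$ distinct ends on one side and $q\ge p$ on the other. As $G$ is simple, $pq\ge4$. If $p=q=2$, every end is used twice, so each side contributes at least $4$. Otherwise, either $(p,q)=(1,4)$, or $p\ge2$ and $q\ge3$. A side with $t$ distinct ends contributes at least $t^2/2+(4-t)/2$, which equals $2,3,5,8$ for $t=1,2,3,4$. The total is at least $8$ in every case.
\end{proof}

Call a vertex {\em inner} if it lies on no cut edge. When the cut is small, there are inner vertices on opposite sides whose values are close.

\begin{lemma}\label{lem:small}
Suppose that $c<d$. There are inner vertices $u\in S$ and $v\in T$ with $x_u-x_v\le(1+o(1))\rho\mu\sigma$, where
\begin{itemize}
\item[\rm(i)] $\rho=h(c):=\frac1c+\frac2{d-c}$ in general;
\item[\rm(ii)] $\rho=\frac12+\frac3{2(d-2)}$ if $c=2$ and $G$ is $d$-regular.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $a$ have the least value in $S$, and $b$ the greatest value in $T$. Every cut edge has length at least $x_a-x_b$, so $x_a-x_b\le\mu\sigma/c$. By \eqref{eq:eigen}, \eqref{eq:signs} and \eqref{eq:flux},
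$$\sum_{w\in T,\ w\sim b}(x_b-x_w)=\mu x_b+\sum_{w\in S,\ w\sim b}(x_w-x_b)\le\mu(\theta+\sigma),$$
and the terms on the left are nonnegative. Each neighbour of $b$ in $S$, and each non-inner neighbour of $b$ in $T$, accounts for a different cut edge. Hence $b$ has at least $d-c$ inner neighbours in $T$, and one of them, $v$, satisfies $x_b-x_v\le\mu(\sigma+\theta)/(d-c)$. In the same way, some inner $u\in S$ satisfies $x_u-x_a\le\mu(\sigma+\theta)/(d-c)$. Add the three estimates.

(ii) Let $A\subseteq S$ and $B\subseteq T$ be the sets of ends of the two cut edges, and let $\bar x_A$ and $\bar x_B$ be the averages of $\x$ on them. By \eqref{eq:flux}, $\bar x_A-\bar x_B=\mu\sigma/2$. Summing \eqref{eq:eigen} over $B$ gives
$$\sum_{b\in B}\ \sum_{w\in T\setminus B,\ w\sim b}(x_b-x_w)=\mu x(B)+\mu\sigma\le\mu(\sigma+2\theta).$$
By regularity, all $b\in B$ occur in the same number of terms, and this number is at least $d-2$. Averaging, we find an inner $v\in T$, and likewise an inner $u\in S$, with
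$$\bar x_B-x_v\le\frac{\mu(\sigma+2\theta)}{|B|(d-2)},\qquad x_u-\bar x_A\le\frac{\mu(\sigma+2\theta)}{|A|(d-2)}.$$
Since $G$ is simple, $A$ and $B$ are not both singletons, so $\frac1{|A|}+\frac1{|B|}\le\frac32$. Again add the three estimates.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $G$ have order $n$ and $\delta\ge d\ge3$. Suppose that $\kappa=d-1$, or that $G$ is $d$-regular, $d$ is even and $\kappa=2(d-2)$. Then, uniformly in $d$,
$$\mu(G)\ge(1-o(1))\frac{8\kappa}{n^2}.$$
If $d=o(n)$, then $8$ may be replaced by $\pi^2$.
\end{theorem}

\begin{proof}
We first check that either Lemma~\ref{lem:large} gives $\mu\ge(1-o(1))\kappa\theta^2$, which proves the theorem, or Lemma~\ref{lem:small} applies with $\rho\le(d+1)/\kappa$. Note that $h$ is convex on $(0,d)$.

Let $\kappa=d-1$. If $c\ge d-1$, use Lemma~\ref{lem:large}(i). Otherwise
$$h(c)\le\max\{h(1),h(d-2)\}=\max\Big\{1+\frac2{d-1},\,1+\frac1{d-2}\Big\}=\frac{d+1}\kappa.$$

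In the second setting, $c\equiv d|S|\equiv0\pmod 2$. If $c=2$, use Lemma~\ref{lem:small}(ii). If $c\ge\max\{4,d-2\}$, use Lemma~\ref{lem:large}(ii). Otherwise $4\le c\le d-4$, so $d\ge8$ and
$$h(c)\le\max\{h(4),h(d-4)\}=\frac12+\frac1{d-4}\le\frac12+\frac3{2(d-2)}=\frac{d+1}\kappa.$$

We may therefore take inner vertices $u\in S$ and $v\in T$ with $x_u-x_v\le(1+o(1))(d+1)\mu\sigma/\kappa$. Their closed neighbourhoods $N[u]$ and $N[v]$ lie in $S$ and $T$, respectively. In particular, $n\ge2(d+1)$. By \eqref{eq:eigen} and \eqref{eq:signs}, the average of $\x$ over $N[u]$ is
$$x_u-\frac{\mu x_u}{|N[u]|}\le x_u+\mu\theta,$$
and similarly the average over $N[v]$ is at least $x_v-\mu\theta$. Let $X$ consist of $d+1$ vertices of $N[u]$ with the least values, and $Y$ of $d+1$ vertices of $N[v]$ with the greatest values. With $\alpha=(d+1)\theta/2$, inequality \eqref{eq:gap} gives
$$4\sigma\sin^2\alpha\le(d+1)(x_u-x_v+2\mu\theta)\le(1+o(1))\frac{(d+1)^2}{\kappa}\,\mu\sigma,$$
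where we used $\theta/\sigma=o(1)$ and $(d+1)/\kappa>1/2$. That is,
$$\mu\ge(1-o(1))\Big(\frac{\sin\alpha}{\alpha}\Big)^2\kappa\theta^2.$$
As $n\ge2(d+1)$, we have $\alpha\le\pi/4$, and so $(\sin\alpha/\alpha)^2\ge8/\pi^2$. If $d=o(n)$, then $\sin\alpha/\alpha\to1$. Since $\theta=(1-o(1))\pi/n$, both assertions follow.
\end{proof}

\section{Chains of nearly maximum diameter}\label{sec:chains}

In this section $d$ is fixed. We write $G_1+\cdots+G_k$ for the disjoint union of $G_1,\ldots,G_k$ with all edges added between consecutive terms.

\begin{lemma}\label{lem:chains}
For all large $n$ (even in case {\rm(ii)}), each of the three classes in Theorem~\ref{thm:fixed} contains a graph of order $n$ with diameter $\frac{3n}{d+1}+O(1)$ and $\mu\le(1+o(1))\frac{\kappa\pi^2}{n^2}$. Here $\kappa=d-1$ in cases {\rm(i)} and {\rm(ii)}, and $\kappa=2(d-2)$ in case {\rm(iii)}.
\end{lemma}

\begin{proof}
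Let $b=1$ in cases (i) and (ii), and $b=2$ in case (iii), so that $\kappa=b(d-b)$. Start with the chain
$$K_1+K_b+K_{d-b}+K_1+\cdots+K_1+K_b+K_{d-b}+K_1$$
of $3m+1$ cliques. Let $z_0,\ldots,z_m$ be the single vertices in positions $1,4,\ldots,3m+1$. All degrees equal $d$, except that $z_0$ has degree $b$ and $z_m$ has degree $d-b$.

In case (i), join $z_0$ to all vertices of a new $K_d$, and $z_m$ to all vertices of a new $K_q$ with $d\le q\le2d$.

For the other cases, note that the degree of a vertex $z$ can be raised by any even number $2j$ with $2\le2j\le d$. Take a new $d$-regular Hamiltonian graph, delete $j$ disjoint edges, and join their ends to $z$. Circulants provide such graphs of every order $q\ge d+1$ with $qd$ even. In case (iii), do this at $z_0$ and $z_m$ to bring their degrees to $d$. In case (ii), attach a pendant vertex to $z_m$, and do it at that vertex and at $z_0$. Use order $d+1$ at one end and an order $q\in[d+1,2d+1]$ at the other.

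Suitable $m$ and $q$ give every required order $n$. We have $n=(d+1)m+O(1)$, and the diameter is $3m+O(1)$.

Define $\y$ by $y_{z_i}=\cos(\pi i/m)$, and put $g_i=y_{z_{i-1}}-y_{z_i}$. Between $z_{i-1}$ and $z_i$, let $\y$ be constant on each clique and decrease successively by the fractions $\frac{d-b}{d+1},\frac1{d+1},\frac b{d+1}$ of $g_i$. Extend $\y$ by $1$ and $-1$ to the vertices added at the respective ends. Then
$$\y^\top L(G)\y=\frac{b(d-b)^2+b(d-b)+(d-b)b^2}{(d+1)^2}\sum_{i=1}^mg_i^2=\frac\kappa{d+1}\sum_{i=1}^mg_i^2.$$
Riemann sums give $\sum g_i^2=(1+o(1))\frac{\pi^2}{2m}$, $\sum y_v^2=(1+o(1))\frac n2$ and $\sum y_v=o(n)$. Taking the Rayleigh quotient of $\y$ minus its mean, we obtain
$$\mu\le\frac{\y^\top L(G)\y}{\sum y_v^2-\frac1n(\sum y_v)^2}=(1+o(1))\frac{\kappa\pi^2}{n^2},$$
as required.
\end{proof}

\section{Minimum algebraic connectivity and the Aldous--Fill conjecture}\label{sec:proofs}

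It remains to combine the two bounds. We repeat each statement before its proof.

\firsttheorem*

\begin{proof}
Let $G$ be $d$-regular of order $n\ge3$, so that $\tau=d/\mu$. If $d=2$, then $G$ is a cycle and $\tau=1/(1-\cos\frac{2\pi}n)$. For $d=3,4,5$ use the second assertion of Theorem~\ref{thm:lower}. For $d\ge6$ use the first, noting that $d/\kappa\le7/6$ for odd $d$ and $d/\kappa\le3/4$ for even $d$. This gives $\tau\le(C+o(1))n^2$, uniformly in $d$, with the following values of $C$:
$$\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccccc}
d&2&3&4&5&\hbox{even, }\ge6&\hbox{odd, }\ge7\\ \hline
C&\frac1{2\pi^2}&\frac3{2\pi^2}&\frac1{\pi^2}&\frac5{4\pi^2}&\frac3{32}&\frac7{48}
\end{array}$$
Since $\pi^2<10$, the largest entry is $\frac3{2\pi^2}$. If $n$ is odd, then $d$ is even, and the largest relevant entry is $\frac1{\pi^2}$. The cubic and quartic graphs of Lemma~\ref{lem:chains} attain these two values asymptotically and have the stated diameters.
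\end{proof}

\secondtheorem*

\begin{proof}
The second assertion of Theorem~\ref{thm:lower} gives the lower bounds, whatever the diameter. Lemma~\ref{lem:chains} attains them with graphs of diameter $\frac{3n}{d+1}+O(1)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGquartic} M. Abdi and E. Ghorbani, Quartic graphs with minimum spectral gap, {\em J. Graph Theory} 102 (2023), 205--233.

\bibitem{AG} M. Abdi and E. Ghorbani, Minimum algebraic connectivity and maximum diameter: Aldous--Fill and Guiduli--Mohar conjectures, {\em J. Combin. Theory Ser. B} 167 (2024), 164--188; arXiv:2212.03571.

\bibitem{AG1} M. Abdi and E. Ghorbani, Graphs with minimum algebraic connectivity I: Proofs of Aldous--Fill and Guiduli--Mohar conjectures, arXiv:2609.26699 (2026).

\bibitem{AG2} M. Abdi and E. Ghorbani, Graphs with minimum algebraic connectivity II: Regular graphs of even degree, arXiv:2609.26700 (2026).

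\bibitem{AGI} M. Abdi, E. Ghorbani and W. Imrich, Regular graphs with minimum spectral gap, {\em European J. Combin.} 95 (2021), 103328.

\bibitem{AF} D. Aldous and J.\,A. Fill, {\em Reversible Markov Chains and Random Walks on Graphs}, unfinished monograph, 2002.

\bibitem{Barta} J. Barta, Sur la vibration fondamentale d'une membrane, {\em C. R. Acad. Sci. Paris} 204 (1937), 472--473.

\bibitem{BGI} C. Brand, B. Guiduli and W. Imrich, Characterization of trivalent graphs with minimal eigenvalue gap, {\em Croat. Chem. Acta} 80 (2007), 193--201.

\bibitem{Chen} M.-F. Chen, Speed of stability for birth--death processes, {\em Front. Math. China} 5 (2010), 379--515.

\bibitem{Chiti} G. Chiti, A reverse H\"older inequality for the eigenfunctions of linear second order elliptic operators, {\em Z. Angew. Math. Phys.} 33 (1982), 143--148.

\bibitem{Guiduli} B. Guiduli, {\em Spectral Extrema for Graphs}, Ph.D. thesis, University of Chicago, 1996.

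\bibitem{Zhu} H. Zhu, The maximum relaxation time of a random walk on regular graphs, arXiv:2609.06818 (2026).

\end{thebibliography}

\end{document}
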